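# Infinite interference queueing networks: sharp stability conditions and all stationary distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shneer and Stolyar proved that the interference queueing network on $\mathbb Z^d$ has a stationary law with finite second moments when its arrivals are periodic, subcritical and have three moments. We remove periodicity and bound every moment, on arbitrary graphs and without symmetry. On $\mathbb Z^d$ we show that the exact moment condition on the arrivals for stability is $\mathbb E\,\xi\log^d(1+\xi)<\infty$. For homogeneous continuous-time networks, and a class of inhomogeneous ones, we determine all stationary laws: the extremal ones correspond bijectively to the nonnegative solutions of a linear equation. This answers questions of Sankararaman, Baccelli and Foss.

## 1. Model and results

### 1.1 The model

Let $V$ be countable. Let $A=(a_{ij})$ be a nonnegative matrix with $a_{ii}=1$ and a bounded number of nonzero entries per row. In state $x\in\mathbb Z_+^V$, queue $i$ has arrival rate $\lambda_i\in[0,1]$ and service rate
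$$\psi_i(x)=x_i/(Ax)_i\qquad(0/0=0).$$
Put
$$\Lambda=\operatorname{diag}(\lambda),\qquad M=\Lambda A,\qquad G=\sum_{n\ge0}M^n .$$
Inequalities, products and powers of vectors are coordinatewise.

**Continuous time.** Arrivals are independent Poisson processes. Each queue has a rate-one clock with uniform marks. A ring is a departure if its mark is at most $\psi_i$.

**Discrete time.** Here $X_i(t+1)=X_i(t)-\eta_i(t)+\xi_i(t)$. The arrival vectors $\xi(t)\in\mathbb Z_+^V$ are i.i.d. with mean $\lambda$, and independent of the service randomness. Service follows either of the two rules of [1]:

- $\eta_i=1$ when $x_i>0$ and $E_i/x_i<E_j/(a_{ij}x_j)$ for all $j\ne i$, where the $E_j$ are fresh independent unit exponentials;
- the $\eta_i$ are conditionally independent Bernoulli$(\psi_i)$ variables.

Under both rules $\eta_i\in\{0,1\}$ has conditional mean $\psi_i$.

The network is *stable* if it has a stationary law on $\mathbb Z_+^V$. We use two standard facts (see [1, 2]). First, $X_i(t)$ depends almost surely on finitely many initial coordinates, so the process is Feller for the product topology. Second, the construction is monotone in the initial state and in the arrivals. Hence the law of the process started empty increases with time. If its time averages are tight, it converges to the minimal stationary law $\pi_{\min}$.

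In the *lattice model*, $V=\mathbb Z^d$ and $a_{ij}=a_{j-i}=a_{i-j}$, where the finite support of $(a_j)$ generates $\mathbb Z^d$. (Otherwise the network splits into non-interacting pieces.) Write $j\sim i$ if $a_{ij}>0$, including $j=i$. Let $|i|$ be the resulting graph distance from $0$. The ball $B_n=\{|i|\le n\}$ has order $n^d$ points. Set
$$\bar a=\sum_j a_j,\qquad a_*=\min\{a_j:a_j>0\},\qquad \sigma=\|\Lambda^{1/2}A\Lambda^{1/2}\|_{\ell^2\to\ell^2}.$$

### 1.2 Best previous results

- Shneer and Stolyar [1, Theorems 6 and 13] treat the lattice model with arrivals dominated by periodic ones of rates $\lambda<\nu\le\psi(p)$, with $\nu$ periodic. In discrete time they require finite third moments. They obtain a stationary law with finite second moments. This is the theorem improved here.
- Sankararaman, Baccelli and Foss [2] treat constant rates in continuous time. For $\lambda\bar a<1$ they prove stability and $\pi_{\min}(x_0)=\lambda/(1-\lambda\bar a)$. Together with [1], they obtain convergence from bounded states, and uniqueness among translation-invariant stationary laws *with finite second moment*. They prove instability for $\lambda\bar a>1$ when $d=1$ and $(a_j)$ is monotone, and conjecture it in general.
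- For constant rates in continuous time, also with infinite range, Banerjee and Sankararaman [3] prove that $\pi_{\min}$ has exponential tails and is spatially mixing. Their mixing theorem gives no rate.
- For non-periodic rates, [4] proves rate stability, that is, $X_i(t)/t\to0$. A transience criterion for finite networks is given in [5].

Section 1.1 of [2] asks three further questions. Are there other stationary laws, and can they be limits from some initial state? Is there a translation-invariant one with infinite first or second moment? How fast do correlations decay?

### 1.3 New results

**Theorem 1 (arbitrary networks).** Let $k\ge1$ be real. In continuous time put $\chi_i=1$. In discrete time put $\chi_i=(\mathbb E\xi_i^{k+1}/\lambda_i)^{1/k}$, with $\chi_i=1$ if $\lambda_i=0$. If $G\chi$ has finite coordinates, the network is stable and
$$\pi_{\min}(x_i^k)^{1/k}\le k\,(G\chi)_i .$$
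In continuous time it follows that $\pi_{\min}(x_i\ge s)\le\exp\bigl(1-s/(e(G\mathbf 1)_i)\bigr)$.

**Theorem 2 (sharp conditions).** Consider the lattice model with arbitrary rates.

(a) We have $\sigma<1$ if and only if $\lambda\le\theta\psi(p)$ for some $\theta<1$ and some positive vector $p$. In that case $G\mathbf 1$ is bounded.

(b) In discrete time, suppose $\sigma<1$ and every $\xi_i$ is stochastically dominated by one variable $\xi$ with
$$\mathbb E\,\xi\log^d(1+\xi)<\infty .\tag{1}$$
Then the network is stable. Conversely, if all $\xi_i(t)$ are independent copies of a variable violating (1), the network is unstable, however small its mean.

(c) In continuous time, the network is unstable if $\sigma>1$. With constant rates it is stable if and only if $\lambda\bar a<1$.

The periodic rates in [1] satisfy the condition in (a), and three moments make $\chi$ bounded for $k=2$. So, by monotonicity, Theorems 1 and 2(a) contain the theorem of [1]. Part (c) gives the conjecture of [2] and also settles the critical point. Its strictly supercritical case is essentially a finite-network fact (compare [5]), and we prove it for completeness.

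For the last theorem, take the continuous-time lattice model and assume
$$\lambda_*:=\inf_i\lambda_i>0,\qquad \rho:=\sup_i(A\lambda)_i<1. \tag{2}$$
For positive constant rates, (2) is the entire stability region. Call a finite vector $w\ge0$ *$\theta$-contracted* if $Mw\le\theta w$, and *contracted* if this holds for some $\theta\in(0,1)$. Define
$$\mathcal H=\{h\in[0,\infty)^V:Mh=h\},\qquad \mathcal X_h=\{x:|x-h|\le w\text{ for some contracted }w\}.$$

**Theorem 3 (all stationary laws).** Assume (2). There are stationary laws $(\pi_h)_{h\in\mathcal H}$ and constants $c,C>0$, depending only on $A$ and $\lambda$, with the following properties.

(a) The process converges in law to $\pi_h$ from every state in $\mathcal X_h$. Moreover
$$\pi_h(\mathcal X_h)=1,\qquad|\pi_h(x_i)-h_i|\le C,\qquad \pi_h\bigl((x_i-h_i)^2\bigr)\le C(1+h_i).$$

(b) Every stationary law equals $\int\pi_h\,\mathbb Q(dh)$ for a unique probability measure $\mathbb Q$ on $\mathcal H$. The cone $\mathcal H$ is never $\{0\}$, so there is a continuum of extremal stationary laws.

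(c) The law $\pi_0=\pi_{\min}$ is the only stationary law whose one-site marginals form a tight family. In particular, for constant rates it is the only translation-invariant one, with no moment assumption.

(d) Under $\pi_0$, $|\operatorname{Cov}(x_i,x_j)|\le Ce^{-c|i-j|}$.

For example, take $\psi_i=x_i/(x_{i-1}+x_i+x_{i+1})$ on $\mathbb Z$ and $0<\lambda<1/3$. The extremal stationary laws are indexed by $\alpha,\beta\ge0$. Their means are $\alpha z^i+\beta z^{-i}+O(1)$, where $z>1$ solves $\lambda(z+1+z^{-1})=1$.

**Scope and credit.** We do not decide the case $\sigma=1$ for nonconstant rates, and we do not treat the general utilities or multi-hop networks of [1]. Power test functions are used in [1, 3]. The new point in Theorem 1 is a linear inequality at each site, which needs no symmetry. The quadratic balance in Lemma 7 and the use of a reflected process are adapted from [2]. Estimating the drift through its own evolution equation, in Lemma 4, was suggested by the Aronson–Bénilan estimate for nonlinear diffusion.

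Throughout, $\bar{\mathbb E}$ denotes expectation at an independent uniform time in $[0,T)$.

## 2. Proof of Theorem 1

Start empty and put $u_i=(\bar{\mathbb E}x_i^k)^{1/k}$. A queue is at most its number of arrivals, so $u\le C_T\chi$.

Let $F(n)=\sum_{l=1}^n l^k$. In continuous time, the drift of $F(x_i)$ is $\lambda_i(x_i+1)^k-\psi_ix_i^k$. In discrete time, its increment is at most $\xi_i(x_i+\xi_i)^k-\eta_ix_i^k$. In both cases the drift is at most
$$\lambda_i\mathbb E(x_i+\hat\xi_i)^k-\psi_ix_i^k .$$
Here $\hat\xi_i$ is $1$ or the size-biased version of $\xi_i$, so $\|\hat\xi_i\|_k=\chi_i$.

The average drift is nonnegative because $F\ge F(0)$. Minkowski's inequality therefore gives
$$\bar{\mathbb E}[\psi_ix_i^k]\le\lambda_i(u_i+\chi_i)^k .$$
Now $x_i^{k+1}=(\psi_ix_i^k)(Ax)_i$. By Hölder's inequality $\|fg\|_{k/(k+1)}\le\|f\|_1\|g\|_k$, and Minkowski's inequality again,
$$u_i^{k+1}\le\bar{\mathbb E}[\psi_ix_i^k]\,(Au)_i\le(u_i+\chi_i)^k(Mu)_i .$$
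For $u_i>0$ this gives $(Mu)_i\ge u_i(1+\chi_i/u_i)^{-k}\ge u_i-k\chi_i$. Thus
$$u\le k\chi+Mu .$$
Since $M^nu\le C_TM^n\chi\to0$, iteration gives $u\le kG\chi$ for every $T$. Stability and the moment bound follow.

For the tail bound, use Markov's inequality with $k=s/(e(G\mathbf 1)_i)$ when this is at least $1$. Otherwise the bound is trivial. ∎

## 3. Proof of Theorem 2

### Part (a)

Let $S=\Lambda^{1/2}A\Lambda^{1/2}$. Suppose $\lambda\le\theta\psi(p)$. Since $\sigma$ increases with $\lambda$, we may assume equality. Then the positive vector $f=\Lambda^{-1/2}p$ satisfies $Sf=\theta f$, and Schur's test gives $\sigma\le\theta$.

Conversely, let $\sigma<1$. From $M^n=\Lambda^{1/2}S^{n-1}\Lambda^{1/2}A$ we get
$$(M^n\mathbf 1)_i=(M^n\mathbf 1_{i+B_n})_i\le\bar a\,\sigma^{n-1}|B_n|^{1/2}.$$
So $p=G\mathbf 1\ge\mathbf 1$ is bounded, and $Mp=p-\mathbf 1\le\theta p$ for some $\theta<1$. This says that $\lambda\le\theta\psi(p)$. ∎

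### Part (b): sufficiency

We absorb the large batches into a random barrier $U$, and bound the excess of $X$ over $U$.

**The barrier.** Choose $\varepsilon>0$ so that the rates $\nu=\lambda+3\varepsilon\mathbf 1$ still have $\sigma<1$. In particular $\nu_i<1$. Let $N=\operatorname{diag}(\nu)A$. By (a), there is a bounded $p\ge\mathbf 1$ with $Np\le\theta p$ and $\theta<1$. Choose positive $\alpha,\delta,K$, in that order, such that
$$\theta e^\alpha\le1,\qquad \delta\|p\|_\infty\sum_je^{-\alpha|j|}\le\varepsilon,\qquad \mathbb E[\xi;\xi>K]<\delta .$$
Start the network empty. With $Q_j(0)=0$, define
$$Q_j(t+1)=(Q_j(t)-\delta)^++\xi_j(t)1_{\{\xi_j(t)>K\}},\qquad U_i=p_i\sum_je^{-\alpha|i-j|}Q_j .$$
Then $NU\le U$, and $U_i(t+1)-U_i(t)\ge\xi_i(t)1_{\{\xi_i(t)>K\}}-\varepsilon$.

**The excess.** The process $Y=(X-U)^+$ therefore satisfies
$$Y_i(t+1)\le(Y_i(t)+\Delta_i)^+,\qquad \Delta_i=\xi_i1_{\{\xi_i\le K\}}+\varepsilon-\eta_i .$$
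The variable $\Delta_i$ is bounded, with conditional mean at most $\nu_i-2\varepsilon-\psi_i(X)$. This is always at most $1-2\varepsilon$. If $Y_i>(NY)_i$, then $X_i=U_i+Y_i>(NX)_i$. In that case $\psi_i(X)\ge\nu_i$, and the mean is at most $-2\varepsilon$.

By Taylor's formula, the drift of $Y_i^{k+1}/(k+1)$ is at most
$$-2\varepsilon Y_i^k+(NY)_i^k+C_k(1+Y_i^{k-1})\le-\varepsilon Y_i^k+(NY)_i^k+C_k' .$$
Averaging over time, $u_i=(\bar{\mathbb E}Y_i^k)^{1/k}$ satisfies $u\le\varepsilon^{-1/k}Nu+C_k''\mathbf 1$. Fix $k$ with $\varepsilon^{-1/k}\theta<1$. The quantity $\sup_iu_i/p_i$ is finite for each $T$, and the inequality bounds it uniformly in $T$.

**Tightness of the barrier.** Let $Q(t)$ solve the recursion for $Q_j$ with inputs distributed as $b=\xi1_{\{\xi>K\}}$. It stochastically dominates each $Q_j(t)$, and it increases in law to some $Q_\infty$.

The function $\phi(y)=\log^d(y+e^d)$ is increasing, concave and subadditive on $[0,\infty)$. Hence the drift of $\int_0^{Q}\phi$ is at most
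$$-(\delta-\mathbb Eb)\,\phi(Q)+\delta\phi(\delta)+\mathbb E[b\phi(b)].$$
By (1) and time averaging, $\mathbb E\phi(Q_\infty)<\infty$. Consequently $\sum_j\mathbb P(Q_\infty>e^{\alpha|j|/2})<\infty$. With $C=\|p\|_\infty\sum_je^{-\alpha|j|/2}$, dominated convergence gives
$$\sup_{i,t}\mathbb P(U_i(t)>Cs)\le\sum_j\mathbb P(Q_\infty>se^{\alpha|j|/2})\longrightarrow0\qquad(s\to\infty).$$
Since $X\le U+Y$, the time averages of $X$ are tight. ∎

### Part (b): necessity

Suppose a stationary process exists. Extend it, with its driving variables, to all integer times. Put $q=\mathbb P(\xi\ge1)$, and choose integers $m\ge4/q$ and $R\ge4(m+2)/(a_*q)$. Define $\mathcal E(j,t)=\{X_j(-t)\ge2t\}$. We claim that, for distinct neighbours $i,j$,
$$\mathbb P\bigl(\mathcal E(j,Rt)\setminus\mathcal E(i,t)\bigr)\le e^{-t/(8m)}. \tag{3}$$

A queue loses at most one job per slot. So on the event in (3), during the $mt$ slots $s\in[-(m+1)t,-t)$, we have $X_j\ge Rt$ and $X_i\le(m+2)t$. Hence $\psi_i\le q/4$ in these slots.

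The sum of $1_{\{\xi_i(s)\ge1\}}-\eta_i(s)$ over these slots is at most $X_i(-t)<2t$. The sum of the conditional means of its terms is at least $3t$. So a martingale with $mt$ increments bounded by $2$ ends below $-t$, and Azuma's inequality gives (3).

By Borel–Cantelli, almost surely, for all large $l$ and all neighbours $i,j\in B_l$, the event $\mathcal E(j,R^{l+1})$ implies $\mathcal E(i,R^l)$.

Let $\mathcal A_n$ be the event that $\xi_j(s)\ge3R^n$ for some $|j|\le n/2$ and some $s\in[-2R^n,-R^n)$. These events are independent. Since (1) fails,
$$\sum_n n^dR^n\,\mathbb P(\xi\ge3R^n)=\infty .$$
Thus $\sum_n\mathbb P(\mathcal A_n)=\infty$, and almost surely infinitely many $\mathcal A_n$ occur.

On $\mathcal A_n$, the event $\mathcal E(j,R^n)$ holds for some $|j|\le n/2$. For large $n$, following a shortest path from $j$ to $0$ gives $\mathcal E(0,R^{n-|j|})$, and hence $X_0(0)\ge R^{n/2}$. So $X_0(0)=\infty$, a contradiction. ∎

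### Part (c)

If $\sigma>1$, some finite principal submatrix of $S$ has Perron eigenvalue $\theta>1$. Let $f\ge0$ be a corresponding eigenvector, $B$ its support, and $p=\Lambda^{1/2}f$. Vectors on $B$ are extended by zero. Then $\psi_i(p)=\lambda_i/\theta$ on $B$. Choose $\delta>0$ with $\mu_i:=\lambda_i-\delta p_i>\psi_i(p)$ on $B$.

For $i\in B$, let $Z_i(t)$ be $\lceil np_i\rceil$, plus the arrivals at $i$, minus the rings at $i$ with mark at most $\mu_i$. Then $Z(t)/t\to\delta p$. So for large $n$, with positive probability $Z$ stays forever in the open cone
$$\{z\in(0,\infty)^B:\psi_i(z)<\mu_i\text{ for all }i\in B\}.$$
On this event the order $X\ge Z$ is preserved, because $X_i=Z_i$ implies $\psi_i(X)\le\psi_i(Z)<\mu_i$. From any state, $X$ gets above $Z(0)$ with positive probability. Hence $X_i(t)\to\infty$ with positive probability, which excludes stationarity.

Now take constant rates. If $\lambda\bar a<1$, Theorem 1 gives stability and $\pi_{\min}(x_0^2)\le4/(1-\lambda\bar a)^2$. Also $\pi_{\min}(x_0)=\lambda/(1-\lambda\bar a)$ by [2, Theorem 1.1]. The Paley–Zygmund inequality gives
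$$\pi_{\min}\Bigl(x_0\ge\frac{\lambda}{2(1-\lambda\bar a)}\Bigr)\ge\frac{\lambda^2}{16}.$$
A stationary law at any rate at least $1/\bar a$ would dominate all these laws. Letting $\lambda\uparrow1/\bar a$, it would give positive probability to $x_0=\infty$, which is impossible. ∎

## 4. Proof of Theorem 3

### 4.1 Preliminaries

Write $\mathcal L$ for the generator and $P_t$ for the semigroup. Put
$$r_i=(Ax)_i,\qquad v_i=\mathcal Lx_i=\lambda_i-\psi_i(x)\in[-1,1],\qquad \zeta_i=(Mx)_i-x_i=r_iv_i .$$
We use four elementary facts.

**(F1)** By (2), $M\lambda\le\rho\lambda$, so $M^n\mathbf 1\le(\rho^n/\lambda_*)\mathbf 1$. By symmetry of $A$, every column sum of $M$ is at most $\rho$.

**(F2)** If $w\ge0$ and $(Mw)_i\le w_i$, then $w_j\le\kappa w_i$ for $j\sim i$, where $\kappa=1/(\lambda_*a_*)$.

**(F3)** If $x\in\mathcal X_h$, then $M^nx\to h$. So the sets $\mathcal X_h$ are disjoint. They are Borel, since membership means $\sum_n\theta^{-n}M^n|x-h|<\infty$ for some rational $\theta\in(0,1)$. They are closed under coordinatewise maxima, since sums of contracted vectors are contracted.

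If a law satisfies $\pi((x_i-h_i)^2)\le Cw_i^2$ for a positive contracted $w$, then $\pi(\mathcal X_h)=1$. Indeed, $\sum_ie^{-\alpha|i|}|x_i-h_i|/w_i<\infty$ almost surely, and $(w_ie^{\alpha|i|})$ is contracted for small $\alpha>0$.

**(F4)** Let $\pi$ be stationary, and let $f$ be a local function whose one-jump increments are $\pi$-integrable. Then $\pi(\mathcal Lf)=0$. To see this, truncate $f$ at $\pm n$ and use dominated convergence.

In particular, let $z=\sum_jb_jx_j$ be a finite sum, and let $\phi$ be bounded and $1$-Lipschitz. Applying (F4) to a primitive of $\phi$ evaluated at $z$, Taylor's formula gives
$$\Bigl|\pi\Bigl(\phi(z)\sum_jb_jv_j\Bigr)\Bigr|\le\sum_jb_j^2 . \tag{4}$$
This requires no moments of $\pi$.

### 4.2 Stationary configurations are close to harmonic

**Lemma 4.** Under any stationary law $\pi$, almost surely $h(x)=\lim_nM^nx$ exists, belongs to $\mathcal H$, and satisfies $x\in\mathcal X_{h(x)}$.

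*Proof.* **Step 1: neighbouring queues are comparable.** Choose $\delta$ with $\delta(1+1/a_*)=\lambda_*/2$. For distinct neighbours $i,j$, put $z=\delta x_j-x_i$. On $\{z>0\}$ we have $\psi_i\le\delta/a_*$, so $\delta v_j-v_i\le-\lambda_*/2$. Use (4) with $\phi(z)=\min(z^+,n)$ and let $n\to\infty$. This gives $\pi(z^+)\le4/\lambda_*$.

Now apply $x_j\le(x_i+z^+)/\delta$ along paths of length at most two. We obtain a constant $K\ge1$ and variables $W_i\ge0$ such that
$$r_i\le Kr_j+W_i\quad(j\sim i),\qquad \pi(W_i)\le C. \tag{5}$$

**Step 2: a bound on $\zeta$.** Choose $\varepsilon\in(0,1)$, and then $\gamma\in(0,1)$, such that
$$\varepsilon\bar a+(1+\varepsilon)\rho<1,\qquad (K/\varepsilon)^\gamma\le1+\varepsilon .$$
Let $\varphi(t)=\min(t,t^\gamma,n)$. It is increasing and $1$-Lipschitz, and $\varphi(st)\le s^\gamma(\varphi(t)+1)$ for $s\ge1$. Put $R_i=\varphi(|\zeta_i|)|v_i|$.

The form $\zeta_i$ is linear in $x$, and its drift is $(Mv)_i-v_i$. When nonzero, it has the sign of $v_i$. So (4), with $\phi(z)=\operatorname{sgn}(z)\varphi(|z|)$, gives
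$$\pi(R_i)\le\sum_jM_{ij}\,\pi\bigl(\varphi(|\zeta_i|)|v_j|\bigr)+C .$$
If $|v_j|\le\varepsilon|v_i|$, the integrand is at most $\varepsilon R_i$. Otherwise (5) gives $|\zeta_i|\le(K/\varepsilon)|\zeta_j|+W_i$, and the integrand is at most $(1+\varepsilon)(R_j+1)+W_i$.

By (F1), the finite number $s=\sup_i\pi(R_i)/\lambda_i$ therefore satisfies
$$s\le\bigl(\varepsilon\bar a+(1+\varepsilon)\rho\bigr)s+C,$$
with $C$ independent of $n$. Letting $n\to\infty$,
$$\sup_i\pi\bigl(|\zeta_i|^\gamma|v_i|\bigr)<\infty. \tag{6}$$

**Step 3: convergence of $M^nx$.** Let $\beta=1/(1+\gamma)$. Choose $\alpha>0$ and $\tau\in(0,\frac12)$ so small that
$$\theta:=(1-\tau)^{-\beta}(\rho e^\alpha)^{1-\beta}<1 .$$
By (6), almost surely $|\zeta_i|^\gamma|v_i|\le Ze^{\alpha\gamma|i|}$ for all $i$, with $Z<\infty$. Multiply by $r_i=(Mx)_i/\lambda_i$ and take the power $\beta$. For a sufficiently large random $b$, the vector $q_i=b\lambda_ie^{\alpha|i|}$ satisfies
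$$|\zeta|\le\tau(Mx)^\beta q^{1-\beta}\le\tau(Mx+q),\qquad Mq\le\rho e^\alpha q\le q .$$

Put $u=x+q$ and $w=u^\beta q^{1-\beta}$. Since $Mx+q=u+\zeta$, we get
$$Mu\le Mx+q\le u/(1-\tau).$$
Hence $|\zeta|\le w$. By Hölder's inequality, $Mw\le(Mu)^\beta(Mq)^{1-\beta}\le\theta w$. Therefore
$$|M^{n+1}x-M^nx|=|M^n\zeta|\le\theta^nw .$$
So $h=\lim M^nx$ exists and $|x-h|\le w/(1-\theta)$. Finally $Mh=h$, because the rows of $M$ have finite support. ∎

### 4.3 Confinement near a harmonic vector

**Lemma 5.** Let $h\in\mathcal H$, and let $w$ be $\theta$-contracted, with $\theta<1$ and $w^2\ge\mathbf 1+h$. From any initial state with $\sup_i|X_i(0)-h_i|/w_i<\infty$,
$$\limsup_{T\to\infty}\bar{\mathbb E}(x_i-h_i)^2\le C_\theta w_i^2 .$$
The constant depends only on $\theta$, $A$ and $\lambda$. The same bound holds if some jumps at $i$ are suppressed in states with $|x_i-h_i|\le w_i$.

*Proof.* Put
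$$y_i=\frac{|x_i-h_i|}{w_i},\qquad Y_i=\max\Bigl(1,\max_{j\sim i}y_j\Bigr),\qquad b_i=1+\frac{h_i}{w_i}\le2w_i .$$
Then $|(Mx)_i-h_i|\le\theta w_iY_i$. By (F2), $b_i\le\kappa^2b_j$ for $j\sim i$.

**Two drift bounds.** In every state,
$$|v_i|\le\frac{8Y_i}{b_i+Y_i}. \tag{7}$$
Indeed, if $h_i\ge2w_iY_i$, then $r_i\ge h_i/2$, $|\zeta_i|\le2w_iY_i$ and $b_i+Y_i\le2h_i/w_i$. Otherwise $b_i+Y_i\le4Y_i$, and $|v_i|\le1$ suffices.

If $y_i\ge\sqrt\theta\,Y_i$, then $\operatorname{sgn}(x_i-h_i)\zeta_i\le-(1-\sqrt\theta)w_iy_i$ and $\lambda_ir_i\le w_i(b_i+y_i)$. In that case
$$\operatorname{sgn}(x_i-h_i)\,v_i\le-c_0\frac{y_i}{b_i+y_i},\qquad c_0=\lambda_*(1-\sqrt\theta). \tag{8}$$

**The test function.** For an integer $k\ge2$, let
$$f_i=\frac{w_ib_i}{k+1}(y_i-2)_+^{k+1},\qquad g_i=(y_i-2)_+^k\frac{b_iy_i}{b_i+y_i}.$$
Note that $\frac12(y_i-2)_+^k\le g_i\le y_i^{k+1}$. A jump changes $y_i$ by at most $1/w_i\le1$. In particular, the jumps that may be suppressed do not change $f_i$. By Taylor's formula,
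$$\mathcal Lf_i\le I_i+2ky_i^{k-1},\qquad I_i=b_i(y_i-2)_+^k\operatorname{sgn}(x_i-h_i)v_i .$$
There are three cases.

- If $y_i\le2$, then $I_i=g_i=0$.
- If $y_i\ge\sqrt\theta\,Y_i$, then $I_i\le-c_0g_i$ by (8).
- Otherwise $Y_i=y_j$ for some $j\sim i$, and $0<y_i-2\le\sqrt\theta(y_j-2)$. By (7), both $|I_i|$ and $g_i$ are at most $8\kappa^2\theta^{k/2}g_j$.

Also $2ky_i^{k-1}\le\frac{c_0}2g_i+C_k$. Thus, with $C$ independent of $k$,
$$\mathcal Lf_i\le-\frac{c_0}2g_i+C\theta^{k/2}\sum_{j\sim i}g_j+C_k .$$

**Averaging.** Dynkin's formula and $f_i\ge0$ give, after changing the constants,
$$\bar{\mathbb E}g_i\le C\theta^{k/2}\sum_{j\sim i}\bar{\mathbb E}g_j+s_i,\qquad s_i=C_k+\frac{C'(w_i+h_i)}T .$$
Only $C'$ depends on the initial state. By (F2), $s_j\le\kappa s_i$ for $j\sim i$.

Fix $k$ with $C\theta^{k/2}\kappa|B_1|\le\frac12$. For fixed $T$, $\sup_i\bar{\mathbb E}g_i/s_i$ is finite, because $y_i$ starts uniformly bounded and jumps at rate at most $2$. The last inequality shows that this supremum is at most $2$. Let $T\to\infty$ and use $y_i^2\le C(1+g_i)$. ∎

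Define
$$w^h=\lambda_*^{-1}\sqrt{\lambda(h+\lambda)} .$$
By Cauchy–Schwarz, $w^h$ is $\sqrt\rho$-contracted. Also $\mathbf 1+h\le(w^h)^2\le\lambda_*^{-2}(\mathbf 1+h)$.

**Lemma 6.** Start from a state in $\mathcal X_h$. The time-averaged laws are tight. Every limit point $\pi$ is stationary and satisfies
$$\pi\bigl((x_i-h_i)^2\bigr)\le C(1+h_i),\qquad|\pi(x_i)-h_i|\le C,\qquad\pi(\mathcal X_h)=1 .$$
For the initial state $\lfloor h\rfloor$, the constant depends only on $A$ and $\lambda$.

*Proof.* Suppose $|X(0)-h|\le w$ with $w$ $\theta$-contracted. Apply Lemma 5 to $w^h+\delta w$, which is $\max(\theta,\sqrt\rho)$-contracted, and let $\delta\downarrow0$. This gives tightness and the first bound. For the state $\lfloor h\rfloor$ we can use $w^h$ itself. Stationarity follows from the Feller property, and $\pi(\mathcal X_h)=1$ from (F3).

Let $m_i=\pi(x_i)$. By (F4), $\pi(v_i)=0$. Using (7) with $w=w^h$,
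$$|(Mm-m)_i|=\bigl|\pi\bigl((r_i-(Ah)_i)v_i\bigr)\bigr|\le\frac{8w_i^h}{\lambda_*b_i}\pi(Y_i^2)\le C .$$
Now
$$m-h=\sum_{l<n}M^l(m-Mm)+M^n(m-h).$$
The sum is bounded by (F1). The last term tends to $0$ because $|m-h|\le Cw^h$. ∎

### 4.4 Comparing ordered stationary laws

**Lemma 7.** There are $\varepsilon,C>0$ with the following property. Let $B\subseteq\mathbb Z^d$. Let $\pi$ be stationary for the rates $\lambda$, and let $\pi'$ be stationary for $\lambda'=\lambda1_B$, with $\pi'\le\pi$ stochastically. Suppose their mean vectors $m,m'$ are finite and $D=m-m'$ is bounded. Then, for every site $o$,
$$D_o\le C\sum_{i\notin B}e^{-\varepsilon|i-o|}\bigl(1+(Am')_i\bigr).$$
In particular, if $B=\mathbb Z^d$, then $\pi=\pi'$.

*Proof.* Put $J_{ij}=a_{ij}\pi(x_jv_i)$ for $j\ne i$, and $J_{ii}=0$. Applying (F4) to $x_ix_j$ and to $x_i^2+x_i$ gives
$$J_{ij}=-J_{ji},\qquad\pi(x_iv_i)=-\lambda_i .$$
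Taking expectations in $\zeta_i=r_iv_i$ now gives
$$m_i-\lambda_i(Am)_i=\lambda_i-\sum_jJ_{ij}.$$
Subtract the same identity for $\pi'$. With the antisymmetric matrix $K=J-J'$,
$$D_i-(MD)_i=s_i-\sum_jK_{ij},\qquad s_i=(\lambda_i-\lambda_i')\bigl(1+(Am')_i\bigr). \tag{9}$$

For $j\sim i$, the function $x_j\psi_i=x_ix_j/r_i$ is uniformly Lipschitz in $(x_l)_{l\sim i}$. Indeed, its partial derivatives are bounded, since $x_i\le r_i$ and $x_j\le r_i/a_*$. An ordered coupling of $\pi'$ and $\pi$ therefore gives
$$|K_{ij}|\le C(AD)_i+s_i .$$

Let $\omega_i=e^{-\varepsilon|i-o|}$. We may assume $\sum_i\omega_is_i<\infty$, and then all sums below converge absolutely. By antisymmetry,
$$\Bigl|\sum_{i,j}\omega_iK_{ij}\Bigr|=\frac12\Bigl|\sum_{i}\sum_{j\sim i}(\omega_i-\omega_j)K_{ij}\Bigr|\le C\varepsilon\sum_i\omega_i(D_i+s_i).$$
Multiply (9) by $\omega_i$, sum over $i$, and use the column bound in (F1). This gives
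$$(1-\rho e^\varepsilon-C\varepsilon)\sum_i\omega_iD_i\le(1+C\varepsilon)\sum_i\omega_is_i .$$
Taking $\varepsilon$ small proves the bound. Ordered laws with equal finite means coincide, which gives the last assertion. ∎

### 4.5 Completion of the proof

**Part (a).** Put $\bar P_T=T^{-1}\int_0^TP_t\,dt$, and let $f$ be bounded and local.

Suppose $x'\le x$ both lie in $\mathcal X_h$. Any sequence of times tending to infinity has a subsequence along which both time-averaged laws converge. The limits are ordered, and by Lemma 6 their means differ by a bounded vector. By Lemma 7 they coincide. Hence
$$\bar P_Tf(x)-\bar P_Tf(x')\to0. \tag{10}$$
Comparing each state with $x\vee x'$ extends (10) to all $x,x'\in\mathcal X_h$.

Let $\pi_h$ be a limit point from $\lfloor h\rfloor$. Lemma 6 gives its stated bounds and $\pi_h(\mathcal X_h)=1$. Integrating (10) over $x'$ with law $\pi_h$ gives
$$\bar P_Tf(x)\to\pi_h(f)\qquad(x\in\mathcal X_h). \tag{11}$$

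It remains to remove the averaging. Fix $x\in\mathcal X_h$ and a contracted $w\ge w^h+|x-h|$. Start from $x$, and suppress departures at $i$ whenever $X_i=x_i$. This defines a Feller process on $\{z\ge x\}$. By Lemma 5 and (F3), it has a stationary law $\mu\ge\delta_x$ with $\mu(\mathcal X_h)=1$.

Suppressing departures increases the process, so $\mu P_t\le\mu$. Thus, for increasing $f$, $\mu P_tf$ is nonincreasing in $t$. By (11) its limit is $\pi_h(f)$. Therefore
$$\limsup_{t\to\infty}P_tf(x)\le\pi_h(f).$$
Suppressing arrivals at $X_i=x_i$ instead gives the reverse inequality for the $\liminf$. Bounded increasing local functions determine convergence in law, so (a) follows.

**Part (b).** Let $\pi$ be stationary. By Lemma 4, part (a) and dominated convergence,
$$\pi(f)=\lim_{t\to\infty}\int P_tf\,d\pi=\int\pi_{h(x)}(f)\,\pi(dx).$$
The map $h\mapsto\pi_h(f)=\lim_t P_tf(\lfloor h\rfloor)$ is measurable, so this is the required mixture. Since $h(x)=h$ almost surely under $\pi_h$, any mixing measure must be the law of $h(x)$ under $\pi$. This proves uniqueness, and shows that the $\pi_h$ are exactly the extremal stationary laws.

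To find a nonzero $h$, consider the vectors $i\mapsto G_{ij}/G_{0j}$. They are well defined by (F1) and irreducibility. Each satisfies $Mw\le w$, with equality away from $j$. By (F2) they are bounded by $\kappa^{|i|}$. A subsequential limit as $|j|\to\infty$ lies in $\mathcal H$ and equals $1$ at the origin. Its multiples give a continuum of elements of $\mathcal H$.

**Part (c).** The empty state lies in $\mathcal X_0$, so $\pi_0=\pi_{\min}$. Its means are bounded, so its marginals are tight.

Let $h\in\mathcal H$ be nonzero. By (F2), $h_0>0$. From $h_0=(M^nh)_0$ and (F1), some $j_n\in B_n$ has $h_{j_n}\ge\lambda_*h_0\rho^{-n}$. Fix $\delta\in(0,1)$ with $\kappa^\delta\le\rho^{-1/2}$. By (F2),
$$h_i\ge\lambda_*h_0\rho^{-n/2}\qquad\text{whenever }|i-j_n|\le\delta n .$$
These sites form at least a fixed fraction $c_1>0$ of $B_{2n}$, with $c_1$ independent of $h$. By (a) and Chebyshev's inequality, for every $s$,
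$$\liminf_{n\to\infty}|B_{2n}|^{-1}\sum_{i\in B_{2n}}\pi_h(x_i>s)\ge c_1 .$$
For $\pi=\int\pi_h\,\mathbb Q(dh)$, Fatou's lemma gives $\sup_i\pi(x_i>s)\ge c_1\mathbb Q(h\ne0)$ for every $s$. Tight marginals therefore force $\mathbb Q=\delta_0$.

**Part (d).** By Theorem 1 and (F1), $\pi_0$ has uniformly bounded fourth moments. So we may assume $R=|i-j|>3$.

Let $B$ be the union of the balls of radius $R/3$ about $i$ and $j$. Let $\pi'\le\pi_0$ be the minimal stationary law for the rates $\lambda1_B$. Queues outside $B$ stay empty and the two balls do not interact. So coordinates $i$ and $j$ are independent under $\pi'$.

Take an ordered coupling $x'\le x$ of $\pi'$ and $\pi_0$. By Lemma 7,
$$\mathbb P\bigl((x_i,x_j)\ne(x_i',x_j')\bigr)\le D_i+D_j\le Ce^{-\varepsilon R/4}.$$
Cauchy–Schwarz and the fourth-moment bound now give $|\operatorname{Cov}(x_i,x_j)|\le Ce^{-\varepsilon R/8}$. ∎

## References

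[1] S. Shneer and A. Stolyar, *Stability and moment bounds under utility-maximising service allocations: finite and infinite networks*, Adv. Appl. Probab. 52 (2020); arXiv:1812.01435.

[2] A. Sankararaman, F. Baccelli and S. Foss, *Interference queueing networks on grids*, Ann. Appl. Probab. 29 (2019), 2929–2987.

[3] S. Banerjee and A. Sankararaman, *Ergodicity and steady state analysis for interference queueing networks*, arXiv:2005.13051.

[4] S. Shneer and A. Stolyar, *Stability conditions for a decentralised medium access algorithm: single- and multi-hop networks*, Queueing Systems 94 (2020), 109–128.

[5] P. Popineau and S. Shneer, *An instability condition for queueing systems with state-dependent departure rates*, arXiv:2304.08853.
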